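\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\rt}{{\langle\rangle}}

\begin{document}

\title{Destroying properness of old $([\omega]^{\aleph_0},\supseteq^*)$: a short proof}
\author{Claude}
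\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that, for appropriate $\lambda\in(\gh,2^{\aleph_0}]$, every
$\lambda$-newly proper forcing makes the old
$([\omega]^{\aleph_0},\supseteq^*)$ improper. We give a short, self-contained
proof of the full theorem. It needs no partition or $\Delta$-system theorems
for trees, no pcf theory and no base tree.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction, pg.~\pageref{intro}
\begin{enumerate}
\item[] [The result, earlier work, and the definitions.]
\end{enumerate}
\medskip

\noindent \S1\quad Covering and trees of models, pg.~\pageref{trees}
\begin{enumerate}
\item[] [An elementary covering argument (\ref{cover}) decides a closed game.
The winning strategy produces a tree of models (\ref{tree}).]
\end{enumerate}
\medskip

\noindent \S2\quad Non-properness of the old forcing, pg.~\pageref{nonproper}
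\begin{enumerate}
\item[] [The old forcing maps $\gh$ onto $\lambda$ (\ref{collapse}). Were it
still proper, this map would put a new branch of the tree into $\bV$
(\ref{main}).]
\end{enumerate}

\section{Introduction}\label{intro}

Let $\bbP$ be the forcing notion $([\omega]^{\aleph_0},\supseteq^*)$ of the
ground model $\bV$. It is $\aleph_1$-complete in $\bV$, and the question is
whether it is still proper after forcing with some $\bbQ$. Gitman \cite{Gi}
showed that it is if CH holds and $\bbQ$ is c.c.c. In the other direction,
Shelah \cite[Theorem 1.7]{Sh960} proved that it is not if $\bbQ$ is
$\lambda$-newly proper (see \ref{newly}), where $\gh<\lambda\le 2^{\aleph_0}$ and
\begin{enumerate}
\item[$\oplus_\lambda$] $\lambda=\cf(\lambda)\ge\aleph_2$, and
$\cf([\alpha]^{\aleph_0},\subseteq)<\lambda$ for every $\alpha<\lambda$.
\end{enumerate}
We reprove this as Theorem \ref{main}.

We keep Shelah's plan: take a tree of countable models, and recover a new branch
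from the ordinals in the models along it. In \cite{Sh960} the tree is quoted from
Rubin--Shelah \cite{RuSh}, and small stationary sets are quoted from
\cite{Sh420}. The tree is then refined, and a generic condition is analysed level
by level in a labelled base tree of Balcar--Pelant--Simon \cite{BPS}. Here the
forcing argument comes down to one equation,
\[
N\cap\lambda=f[N\cap\gh],
\]
where $f$ is a generic map from $\gh$ onto $\lambda$. For this part the closest
earlier work is an argument going back to Shelah and presented by Habi\v{c}
\cite{Ha}: after a c.c.c.\ forcing adds a real, an old countably distributive
forcing which collapses $\aleph_2$ is not proper.

For the full theorem the difficulty lies in the tree. The hypothesis on $\bbQ$
applies only to $\lambda$-branching trees of models with exact intersections, and
one has to get such a tree from $\oplus_\lambda$ alone. We build it directly, with
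no thinning out, using a closed game of a familiar kind (compare \cite{RuSh} and
Veli\v{c}kovi\'c \cite{Ve}). The game is decided by Claim \ref{cover}, a form of
Shelah's ``strong covering for sequences'' \cite{Sh580}. The use of a function of
suprema, and the comparison of two filtrations, come from that paper. The descent
along cofinal sequences resembles Todorcevic's walks \cite{To}. The main
simplification is step $(*)_2$ of \ref{cover}. In \cite{Sh580} a pcf induction
shows that small pieces of the function of suprema lie in the smaller model,
whereas we just define them from two countable sets in that model.

\begin{notation}
As in \cite{Sh960}, $p\le q$ means that $q$ is stronger, and $<^*_\chi$ well
orders $\cH(\chi)$. Finite sets count as countable, and $f[x]$ is the image of $x$
under $f$. For sequences, $\trianglelefteq$ means initial segment,
$\triangleleft$ means proper initial segment, and $\eta\cap\rho$ is the longest
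common initial segment.
\end{notation}

\begin{definition}
1) Let $\bbQ\in N\prec(\cH(\chi),\in)$. A condition $q$ is
\emph{$(N,\bbQ)$-generic} if it forces the generic filter to meet $D\cap N$ for
each dense $D\subseteq\bbQ$ in $N$. We call $\bbQ$ \emph{proper} if, for all large
regular $\chi$ and all countable such $N$, each member of $\bbQ\cap N$ has an
$(N,\bbQ)$-generic extension.

\noindent 2) The cardinal $\gh$, always computed in $\bV$, is the least length of
a new sequence of ordinals added by $\bbP$.
\end{definition}

The next notion is \cite[Definition 1.4]{Sh960}, in the case $\kappa=\aleph_0$
which the theorem uses.

\begin{definition}\label{newly}
1) A \emph{$\lambda$-tree of models} in $\cH(\chi)$, where $\chi>\lambda$, is a
system $\langle (N_\eta,\nu_\eta):\eta\in{}^{\omega>}\lambda\rangle$ such that:
\begin{enumerate}
\item[(a)] each $N_\eta$ is a countable elementary submodel of
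$(\cH(\chi),\in,<^*_\chi)$;
\item[(b)] $N_\eta\cap N_\rho=N_{\eta\cap\rho}$, so the models increase along
branches;
\item[(c)] $\nu_\eta\in N_\eta\cap{}^{\ell g(\eta)}\lambda$;
\item[(d)] if $\rho\triangleleft\eta$, then $\nu_\rho\triangleleft\nu_\eta$ and
$\nu_\eta\notin N_\rho$.
\end{enumerate}
2) $\bbQ$ is \emph{$\lambda$-newly proper} if for each such system and each
$p\in\bbQ$ with $\bbQ,p\in N_\rt$, there are $q\ge p$ and a $\bbQ$-name $\dot\eta$
such that $q$ forces
\[
\dot\eta\in{}^\omega\lambda\setminus\bV
\quad\text{and}\quad
\bV\cap\bigcup_{n<\omega}N_{\dot\eta\rest n}[\dot\bG]
=\bigcup_{n<\omega}N_{\dot\eta\rest n}.
\]
\end{definition}

We use only textbook results. One is the Gale--Stewart theorem \cite{GS}: closed
games of length $\omega$, on any set of moves, are determined. The others are
basic facts on generic conditions \cite[Ch.~III, \S2]{Shf}. Suppose $\chi$ is
large and regular, $\bbQ\in N\prec(\cH(\chi),\in)$, and $\bG\subseteq\bbQ$ is
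generic. Then $N\subseteq N[\bG]\prec(\cH(\chi)^{\bV[\bG]},\in)$. If moreover $\bG$
contains an $(N,\bbQ)$-generic condition, then $N$ and $N[\bG]$ have the same
ordinals.

\section{Covering and trees of models}\label{trees}

In this section we assume $\oplus_\lambda$ and let $\theta=(2^\lambda)^+$.

\begin{definition}\label{suitable}
A model $M\prec(\cH(\theta),\in)$ of size $<\lambda$ is \emph{suitable} if
$\lambda\in M$, the set $\delta=M\cap\lambda$ is an ordinal, and there is a
strictly increasing cofinal $e:\omega_1\to\delta$ with $e[i]\in M$ for all
$i<\omega_1$.
\end{definition}

\begin{observation}\label{basic}
1) Every $z\in\cH(\theta)$ belongs to a suitable model.

\noindent 2) If $M$ is suitable, then every countable subset of
$\delta=M\cap\lambda$ is included in a countable $c\subseteq\delta$ with $c\in M$.
\end{observation}

\begin{proof}
1) Take the union of an increasing elementary chain
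$\langle M^i:i<\omega_1\rangle$ of submodels of $\cH(\theta)$ of size $<\lambda$,
with $z,\lambda,\langle M^j:j<i\rangle\in M^i\prec\cH(\theta)$ and
$e(i):=M^i\cap\lambda\in\lambda$.

2) The given set is included in some infinite $\alpha<\delta$. By $\oplus_\lambda$,
some cofinal subfamily of $[\alpha]^{\aleph_0}$ of size $<\lambda$ belongs to $M$.
It is included in $M$, because $M\cap\lambda$ is an ordinal.
\end{proof}

\begin{claim}\label{cover}
We have $y_i\in M$ for a club of $i<\omega_1$ \underline{when}:
\begin{enumerate}
\item[(a)] $M$ is suitable and $\delta=M\cap\lambda$;
\item[(b)] $\langle y_i:i<\omega_1\rangle$ is a $\subseteq$-increasing continuous
sequence of countable subsets of $\delta$;
\item[(c)] for each $i$ there is $c\in M$ with
$y_i\subseteq c\subseteq y_{i+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $e$ be as in \ref{suitable}. Fix $\langle e_\gamma:\gamma<\lambda\rangle\in M$
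such that $e_\gamma:\omega_1\to\gamma$ has cofinal range if
$1\le\cf(\gamma)\le\aleph_1$, and $e_\gamma=\emptyset$ otherwise. Put
$Y=\bigcup_i y_i$, and for $\gamma<\delta$ let
\[
s(\gamma)=\min\{\alpha:Y\cap\gamma\subseteq\alpha\}.
\]
Then $s(\gamma)\le\gamma$, and $\cf(s(\gamma))\le\aleph_1$ since
$|Y|\le\aleph_1$. For $i<\omega_1$ let $a_i$ be the closure of $e[i]$ under the
rule
\[
\text{with $\gamma$, put in all members of $e_{s(\gamma)}[i]$.}
\]
The $a_i$ form an increasing continuous sequence of countable subsets of $\delta$.
\begin{enumerate}
\item[$(*)_1$] $Y\subseteq\bigcup_i a_i$.
\end{enumerate}
[Why? Given $\xi\in Y$, let $\gamma$ be the least member of $\bigcup_i a_i$ which
is $\ge\xi$. There is one, as $e$ is cofinal in $\delta$. If $\gamma>\xi$, then
$\xi<s(\gamma)\le\gamma$. So $e_{s(\gamma)}$ takes a value in $[\xi,\gamma)$,
contrary to the choice of $\gamma$.]
\begin{enumerate}
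\item[$(*)_2$] $Y\cap a_i\in M$ for every $i<\omega_1$.
\end{enumerate}
[Why? By \ref{basic}(2), take a countable $d\in M$ with
$a_i\cup s[a_i]\subseteq d\subseteq\delta$. Only countably many intervals
$[\alpha,\gamma)$ have both endpoints in $d$. So by (c) there is $c\in M$ with
$Y\cap a_i\subseteq c\subseteq Y$ which meets each of these intervals that $Y$
meets. Define a function $s'\in M$ on $d$ by
\[
s'(\gamma)=\min\{\alpha\in d:c\cap\gamma\subseteq\alpha\}.
\]
For $\alpha,\gamma\in d$ we have $c\cap\gamma\subseteq\alpha$ iff
$Y\cap\gamma\subseteq\alpha$. As $s[a_i]\subseteq d$, it follows that $s'$ agrees
with $s$ on $a_i$. Hence the closure process defining $a_i$ is unchanged, step by
step, if we replace $s$ by $s'$. Now all its parameters are in $M$. So $a_i\in M$,
and $Y\cap a_i=c\cap a_i\in M$.]

By $(*)_1$, both $\langle y_i:i<\omega_1\rangle$ and
$\langle Y\cap a_i:i<\omega_1\rangle$ are increasing continuous sequences of
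countable sets with union $Y$. So they agree on a club, and $(*)_2$ finishes the
proof.
\end{proof}

\begin{claim}\label{tree}
Let $\kappa<\lambda<\chi$ with $\chi$ regular, and let $z\in\cH(\chi)$.
\underline{Then} there is a $\lambda$-tree of models in $\cH(\chi)$ such that
$z\in N_\rt$ and $N_\eta\cap\kappa=N_\rt\cap\kappa$ for all $\eta$.
\end{claim}

\begin{proof}
Take $A\prec(\cH(\chi),\in,<^*_\chi)$ of size $\lambda$ including
$\lambda\cup\{z\}$, and a bijection $\pi:\lambda\to A$. Fix a countable set $\cF$ of
finitary functions on $\lambda$ such that every $\cF$-closed $x\subseteq\lambda$
satisfies
\[
z\in\pi[x]\prec A\quad\text{and}\quad\pi[x]\cap\lambda=x.
\]
(Pull back the Skolem functions and the constant $z$. Add $\pi^{-1}\rest\lambda$,
and add $\pi$ with its values outside $\lambda$ changed to $0$.)

Consider the following game. In round $n<\omega$, Builder plays a countable
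$\cF$-closed $x_n\subseteq\lambda$, and then Spoiler plays $\beta_n<\lambda$.
Builder wins if for all $n$
\[
x_n\subsetneq x_{n+1}\quad\text{and}\quad
\min(x_{n+1}\setminus x_n)\ge\beta_n.
\]
\begin{enumerate}
\item[$(*)$] Builder has a winning strategy.
\end{enumerate}
[Why? The game is closed, so it is enough to defeat a given strategy $\sigma$ of
Spoiler. Choose suitable models $M_n$ containing $\cF$ and $\sigma$, with
$\delta_n=M_n\cap\lambda$ strictly increasing in $n<\omega$. Build an increasing
continuous sequence $\langle y_i:i<\omega_1\rangle$ of countable $\cF$-closed sets,
starting with $y_0\supseteq\{\delta_n:n<\omega\}$. Given $y_i$, use \ref{basic}(2)
to cover each $y_i\cap\delta_n$ by a countable subset of $\delta_n$ from $M_n$, and
let $y_{i+1}$ include all these covers.

Apply \ref{cover} to $M_n$ and $\langle y_i\cap\delta_n:i<\omega_1\rangle$ for each
$n$, and intersect the clubs. We get one $i$ such that
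$x_n:=y_i\cap\delta_n\in M_n$ for all $n$. Each $x_n$ is $\cF$-closed, since $y_i$
and $\delta_n$ are. Also $x_k=x_n\cap\delta_k\in M_n$ for $k<n$. Therefore
\[
\sigma(x_0,\dots,x_n)<\delta_n=\min(x_{n+1}\setminus x_n),
\]
and Builder defeats $\sigma$ by playing the $x_n$.]

Order ${}^{\omega>}\lambda$ by the supremum of the entries, then by length, then
lexicographically. In this well ordering each node follows its proper initial
segments and has fewer than $\lambda$ predecessors. By recursion we attach to each
$\eta$ a finite play following Builder's winning strategy, whose last move is a set
$x_\eta$. Let $x_\rt$ be the opening move. If $\eta$ is an immediate successor of
$\rho$ in the tree, let Spoiler continue the play attached to $\rho$ with an ordinal
above $\kappa$ and above all members of the sets chosen so far. This is possible as
$\lambda$ is regular. Let $x_\eta$ be the reply, and put
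$b_\eta=x_\eta\setminus x_\rho$.

The sets $b_\eta$ are nonempty, pairwise disjoint, and disjoint from
$x_\rt\cup\kappa$. Hence $x_\eta\cap x_\rho=x_{\eta\cap\rho}$ and
$x_\eta\cap\kappa=x_\rt\cap\kappa$ for all $\eta,\rho$. Let
\[
N_\eta=\pi[x_\eta],\qquad
\nu_\eta=\langle\min b_{\eta\rest(k+1)}:k<\ell g(\eta)\rangle.
\]
All entries of $\nu_\eta$ lie in $N_\eta$, and the last one lies in no $N_\rho$ with
$\rho\triangleleft\eta$. So this system is as required.
\end{proof}

\section{Non-properness of the old forcing}\label{nonproper}

Besides $\aleph_1$-completeness we need one property of $\bbP$. It is due to
Balcar, Pelant and Simon \cite{BPS}, and their counting argument gives it without
constructing a base tree.

\begin{claim}\label{collapse}
If $0<\lambda\le2^{\aleph_0}$, \underline{then} $\bbP$ forces that there is a
function from $\gh$ onto $\lambda$.
\end{claim}

\begin{proof}
Above any condition, $\bbP$ is equivalent to $\bbP$. So there is a name $\dot g$
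which every condition forces to be a new $\gh$-sequence of ordinals. Its proper
initial segments are forced to be old. For $r\in\bbP$ let $T_r$ be the set of
$t\in\bV$ such that some extension of $r$ forces $t\trianglelefteq\dot g$. Each such
$t$ has length $<\gh$.

Since $\dot g$ is new, every condition has two extensions forcing incompatible old
sequences to be initial segments of $\dot g$. Split in this way $\omega$ times above
$r$, and take an upper bound along each branch of ${}^{\omega>}2$. This shows
$|T_r|\ge2^{\aleph_0}=|\bbP\times\lambda|$. So we can choose pairwise distinct
$t_{r,\alpha}\in T_r$ for $(r,\alpha)\in\bbP\times\lambda$. In the extension let
$f(\xi)=\alpha$ if $g\rest\xi=t_{r,\alpha}$ for some $r$, and let $f(\xi)=0$ if there
is no such pair $(r,\alpha)$. For each $\alpha<\lambda$, every $r$ has an extension
forcing $\alpha\in\Rang(f)$.
\end{proof}

\begin{theorem}[Shelah]\label{main}
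Every condition of $\bbQ$ forces that
$\bbP=([\omega]^{\aleph_0},\supseteq^*)^{\bV}$ is not proper, provided that in $\bV$:
\begin{enumerate}
\item[(a)] $\lambda\ge\aleph_2$ is regular and
$\cf([\alpha]^{\aleph_0},\subseteq)<\lambda$ for all $\alpha<\lambda$;
\item[(b)] $\gh<\lambda\le2^{\aleph_0}$;
\item[(c)] $\bbQ$ is $\lambda$-newly proper.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $p\in\bbQ$, we find $q\ge p$ forcing that $\bbP$ is not proper. By
\ref{collapse}, fix a $\bbP$-name $\dot f$ for a function from $\gh$ onto $\lambda$.
Let $\chi$ be regular and large enough, also for testing properness of $\bbP$ in
extensions by $\bbQ$. Apply \ref{tree} with $\kappa=\gh$ and
$z=\langle\bbQ,p,\bbP,\dot f\rangle$, and let $q,\dot\eta$ be given by
\ref{newly}(2) for the resulting tree.

Let $\bG\subseteq\bbQ$ be generic with $q\in\bG$, and put
\[
\eta=\dot\eta[\bG],\qquad N=\bigcup_{n<\omega}N_{\eta\rest n}[\bG],\qquad
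u=N\cap\lambda.
\]
In $\bV[\bG]$, the model $N$ is countable and elementary in $\cH(\chi)$. By the
choice of $q$ and of the tree,
\begin{enumerate}
\item[$(*)_1$] $\eta\notin\bV$, \ $u=\bigcup_n(N_{\eta\rest n}\cap\lambda)$, \ and \
$N\cap\gh=N_\rt\cap\gh$.
\end{enumerate}
It follows that
\begin{enumerate}
\item[$(*)_2$] $u\notin\bV$.
\end{enumerate}
[Why? For $\rho\in{}^{\omega>}\lambda$ we have $\Rang(\nu_\rho)\subseteq u$ iff
$\nu_\rho\in N_{\eta\rest n}$ for some $n$. By \ref{newly}(1)(b)--(d), this holds iff
$\rho\triangleleft\eta$. So $u\in\bV$ would give $\eta\in\bV$.]

Suppose that $\bbP$ is proper in $\bV[\bG]$. Let $\bH\subseteq\bbP$ be generic over
$\bV[\bG]$ and contain an $(N,\bbP)$-generic condition, and let $f=\dot f[\bH]$. Then
$\bH$ is also generic over $\bV$, so $f\in\bV[\bH]$ maps $\gh$ onto $\lambda$. The
elementary submodel $N[\bH]$ contains $f$ and has the same ordinals as $N$. Hence
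\[
u=f[N\cap\gh]=f[N_\rt\cap\gh].
\]
The right side is a countable set of ordinals in $\bV[\bH]$. As $\bbP$ is
$\aleph_1$-complete in $\bV$, it belongs to $\bV$. This contradicts $(*)_2$.
\end{proof}

\begin{remark}
1) The statement in \cite{Sh960} also assumes $2^{\aleph_0}\ge\aleph_2$, which follows
from (a) and (b), and that $\bbQ$ adds a real, which we did not use.

\noindent 2) That statement also notes, citing \cite{Sh420}, that (a) yields a
stationary subset of $[\alpha]^{\aleph_0}$ of size $<\lambda$ for each infinite
$\alpha<\lambda$. We did not use this either, and it follows from \ref{cover}. Take a
suitable $M$ containing $\alpha$. By \ref{basic}(2), any club of $[\alpha]^{\aleph_0}$
includes a sequence as in \ref{cover}, so it meets $M$.
\end{remark}

As in \cite{Sh960}, we get the following special case.

\begin{conclusion}
If $\gh=\aleph_1<2^{\aleph_0}$, \underline{then} $\bbP$ is not proper after any
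c.c.c.\ forcing which adds a real.
\end{conclusion}

\begin{proof}
Use \ref{main} with $\lambda=\aleph_2$. In a c.c.c.\ forcing every condition is
generic for every $N_\eta$. So in \ref{newly}(2) we may take $q=p$ and let $\dot\eta$
name a new member of ${}^\omega2$.
\end{proof}

\begin{thebibliography}{Sh960}

\bibitem[BPS]{BPS} B. Balcar, J. Pelant and P. Simon,
\emph{The space of ultrafilters on $N$ covered by nowhere dense sets},
Fund. Math. 110 (1980), 11--24.

\bibitem[GS]{GS} D. Gale and F. M. Stewart,
\emph{Infinite games with perfect information},
Contributions to the Theory of Games II, Ann. of Math. Studies 28,
Princeton, 1953, 245--266.

\bibitem[Gi]{Gi} V. Gitman,
\emph{Proper and piecewise proper families of reals}, arXiv:0801.4368.

\bibitem[Ha]{Ha} M. E. Habi\v{c},
\emph{The grounded Martin's axiom}, arXiv:1610.03862.

\bibitem[RuSh]{RuSh} M. Rubin and S. Shelah,
\emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free
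subtrees}, Ann. Pure Appl. Logic 33 (1987), 43--81.

\bibitem[Sh:f]{Shf} S. Shelah,
\emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem[Sh420]{Sh420} S. Shelah,
\emph{Advances in cardinal arithmetic},
Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355--383.

\bibitem[Sh580]{Sh580} S. Shelah,
\emph{Strong covering without squares},
Fund. Math. 166 (2000), 87--107; arXiv:math/9604243.

\bibitem[Sh960]{Sh960} S. Shelah,
\emph{Preserving old $([\omega]^{\aleph_0},\supseteq^*)$ is proper},
arXiv:1005.2802, version dated September 18, 2017.

\bibitem[To]{To} S. Todorcevic,
\emph{Partitioning pairs of countable ordinals},
Acta Math. 159 (1987), 261--294.

\bibitem[Ve]{Ve} B. Veli\v{c}kovi\'c,
\emph{Forcing axioms and stationary sets},
Adv. Math. 94 (1992), 256--284.

\end{thebibliography}

\end{document}
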